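\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mz}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda_{\mathrm{CMLSI}}}
\newcommand{\ls}{\lambda_{\mathrm{LSI}}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
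\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\begin{document}

\title[Optimal CMLSI for sub-Laplacians]{Optimal matrix-valued logarithmic Sobolev inequalities for sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best constant in the complete (matrix-valued) modified log-Sobolev inequality for the canonical sub-Laplacian on $\SU(2)$ is $2$, its spectral gap. This follows from a curvature bound on compact totally geodesic foliations, which is attained on the complex, quaternionic and octonionic Hopf fibrations. We also prove that the scalar log-Sobolev inequality implies the complete one whenever the semigroup is of trace class at some time. This covers non-compact examples, among them the hypoelliptic heat kernel measure on the Heisenberg group.
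\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Sobolev inequality of Gross \cite{Gross} controls the rate at which a Markov semigroup dissipates entropy. Gao, Junge and LaRacuente \cite{GJL} introduced a version for matrix-valued functions, with a constant independent of the size of the matrices. On a Lie group, this is the version that passes to quantum Markov semigroups through unitary representations. We determine its best constant for several sub-Laplacians, and we give a criterion for it on non-compact spaces.

Let $\cL=-\sum_{i=1}^dX_i^*X_i$ be a sub-Laplacian on a manifold $M$, symmetric for a probability measure $\mu$, and let $P_t=e^{t\cL}$. For a function $f$ with values in the positive definite $n\times n$ matrices, put $\bar f=\int f\,d\mu$ and
\[
\Ent(f)=\int\tr(f\ln f)\,d\mu-\tr(\bar f\ln\bar f),\qquad
I(f)=\int\sum_i\tr\big((X_if)(X_i\ln f)\big)\,d\mu .
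\]
The \emph{complete modified log-Sobolev inequality} $\operatorname{CMLSI}(\lambda)$ states that
\begin{equation}\label{eq:CMLSI}
\Ent(f)\le\frac1{2\lambda}\,I(f)\qquad\text{for all $n$ and all $f$.}
\end{equation}
We write $\lc$ for the largest such $\lambda$. The case $n=1$ is the usual log-Sobolev inequality (LSI), with best constant $\ls$. If $\lambda_1$ denotes the spectral gap of $-\cL$, then
\begin{equation}\label{eq:order}
\lc\le\ls\le\lambda_1 .
\end{equation}

For compact Riemannian manifolds, \eqref{eq:CMLSI} was proved by Li, Junge and LaRacuente \cite{LJL} under positive Ricci curvature, and by Brannan, Gao and Junge \cite{BGJ} in general. Gao and Gordina \cite[Theorem 1.1]{GG} obtained the first result for sub-Laplacians. In the compact case they showed that H\"ormander's condition and a gradient estimate $|\nabla_\cH P_tu|^2\le C(t)P_t|\nabla_\cH u|^2$, with $C$ integrable near $0$, imply $\lc>0$. By \cite{BB} this applies to $\SU(2)$. Gao, Junge, LaRacuente and Li \cite{GJLL} then removed the gradient estimate. Their bound, in terms of the kernel $p_t$ of $P_t$ with respect to $\mu$, is
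\begin{equation}\label{eq:GJLL}
\frac1{\lc}\le 2t+\frac{2}{\lambda_1}\Big(2+\ln\sup_xp_t(x,x)\Big).
\end{equation}
Neither result gives the value of $\lc$, even on $\SU(2)$. Both also need a bounded kernel, which rules out Ornstein--Uhlenbeck semigroups. We address these two points in turn.

Our first result concerns the horizontal Laplacian of a totally geodesic Riemannian foliation; the definitions are in Section \ref{sec:fol}. Let $(X_i)_{i\le d}$ and $(Z_\alpha)$ be local orthonormal horizontal and vertical frames. Put $\Omega_{ij}^\alpha=\langle[X_i,X_j],Z_\alpha\rangle$, and let $\Ric$ be the transverse Ricci curvature. We assume that for all horizontal $\xi$ and vertical $z$,
\begin{equation}\label{eq:curv}
\begin{gathered}
\Ric(\xi,\xi)\ge\rho_1|\xi|^2,\qquad
\sum_{j,\alpha}\Big(\sum_i\Omega^\alpha_{ij}\xi_i\Big)^2\le\kappa|\xi|^2,\\
\sum_{i,j}\Big(\sum_\alpha\Omega^\alpha_{ij}z_\alpha\Big)^2\ge\rho_2|z|^2 .
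\end{gathered}
\end{equation}

\begin{theorem}\label{thm:curv}
Let $M$ be a compact connected Riemannian manifold with a totally geodesic Riemannian foliation of Yang--Mills type. Suppose that \eqref{eq:curv} holds with $\rho_1\in\mathbb R$ and $\kappa,\rho_2>0$. Then the horizontal Laplacian satisfies
\begin{equation}\label{eq:main}
\lc\ge\frac{\rho_1+\lambda_1/d}{1+3\kappa/\rho_2},
\qquad\text{and hence}\qquad
\lc\ge\frac{\rho_1}{1-\frac1d+\frac{3\kappa}{\rho_2}} .
\end{equation}
Both bounds are attained for the Hopf fibrations of the unit spheres $\mathbb S^{2m+1}\to\mathbb{CP}^m$, $\mathbb S^{4m+3}\to\mathbb{HP}^m$ and $\mathbb S^{15}\to\mathbb S^8$. There $\lc=\lambda_1=d$, which equals $2m$, $4m$ and $8$ respectively.
\end{theorem}

The last expression in \eqref{eq:main} is the sharp Lichnerowicz bound for $\lambda_1$ of Baudoin and Kim \cite{BK}; see \cite[Theorem 4.9]{Bau} for foliations. So the same number also bounds the smallest of the three constants in \eqref{eq:order}. Bounds for the scalar constant $\ls$ that combine $\lambda_1$ and curvature go back to Rothaus \cite{Rothaus} in the Riemannian case. On $\mathbb S^{2m+1}$ the equality $\ls=\lambda_1$ follows from Frank and Lieb \cite[Corollary 2.3]{FL}. See \cite{MOW} for sharp scalar inequalities on Sasakian manifolds.

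As in \cite{GG}, let
\[
X=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
Y=\begin{bmatrix}0&i\\i&0\end{bmatrix},\qquad
Z=\begin{bmatrix}i&0\\0&-i\end{bmatrix},
\]
regarded as left-invariant vector fields on $\SU(2)$.

\begin{cor}\label{cor:su2}
The sub-Laplacian $X^2+Y^2$ on $\SU(2)$ has $\lc=2$. More generally, let $\cL=a_1X^2+a_2Y^2+a_3Z^2$ with $a_1\ge a_2\ge a_3\ge0$ and $a_2>0$. If $a_1\le a_2+a_3$, then $\lc=\lambda_1=a_1+a_2+a_3$. In all cases $\lambda_1/2\le\lc\le\lambda_1$.
\end{cor}

Up to an automorphism, every left-invariant Laplacian or sub-Laplacian on $\SU(2)$ has this form. We also obtain the best constant in \cite[Corollary 1.3]{GG}. Let $\pi$ be a unitary representation of $\SU(2)$ on $\mathbb C^m$ with differential $\phi$. Put $E(\rho)=\int\pi(g)\rho\,\pi(g)^*dg$ and
\[
\cL_\phi(\rho)=[\phi(X),[\phi(X),\rho]]+[\phi(Y),[\phi(Y),\rho]] .
\]

\begin{cor}\label{cor:quantum}
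For every $\pi$, every $n$ and every density matrix $\rho$ on $\mathbb C^m\otimes\mathbb C^n$, the relative entropy satisfies
\[
D\big((e^{t\cL_\phi}\otimes\id)\rho\,\big\|\,(E\otimes\id)\rho\big)\le e^{-4t}D\big(\rho\,\big\|\,(E\otimes\id)\rho\big).
\]
No rate larger than $4$ is valid for all $\pi$.
\end{cor}

Our second result needs no curvature, gradient estimate or compactness. It replaces the supremum in \eqref{eq:GJLL} by the integral $\Tr P_t=\int p_t(x,x)\,d\mu(x)$. The only other assumption is the scalar LSI, which is necessary by \eqref{eq:order}.

\begin{theorem}\label{thm:trace}
Let $\cL$ be a sub-Laplacian as in Section \ref{sec:lsi}, and suppose that $\Tr P_t<\infty$ for some $t>0$. Then $\cL$ satisfies CMLSI if and only if it satisfies LSI, and
\[
\frac1{\lc}\le 8t+\frac{18}{\ls}+\frac{18}{\lambda_1}\big(5+\ln\Tr P_t\big).
\]
\end{theorem}

Gao and Wang \cite{GW} recently obtained a bound of similar shape for quantum Markov semigroups on matrix algebras, assuming a completely bounded $L^2\to L^q$ estimate. The hypotheses of Theorem \ref{thm:trace} involve only scalar functions. On a Lie group, under a mild growth condition on the density, the trace condition follows from LSI (Proposition \ref{prop:group}). This settles a question from \cite[Section 5]{GG}.

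\begin{cor}\label{cor:heis}
A hypoelliptic heat kernel measure on a connected nilpotent Lie group satisfies CMLSI for the horizontal gradient if and only if it satisfies LSI. On a Heisenberg group, or any H-type group, the heat kernel measure at time $t$ satisfies $\operatorname{CMLSI}(c/t)$ for some $c>0$ depending only on the group.
\end{cor}

Both theorems use the fact that $I(f)$ is the integral over $s>0$ of the energies of the maps $f+s$ into the cone of positive matrices, a space of nonpositive curvature. For Theorem \ref{thm:curv} we follow Bakry and \'Emery \cite{BE}, but we differentiate $I$ along an auxiliary elliptic flow instead of $P_t$. On $\SU(2)$ this flow is generated by $X^2+Y^2+3Z^2$.

Section \ref{sec:prelim} collects the background. Section \ref{sec:fisher} proves Theorem \ref{thm:curv} and its corollaries, and Section \ref{sec:ou} proves Theorem \ref{thm:trace} and Corollary \ref{cor:heis}. Section \ref{sec:final} states what remains open.

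\subsection*{Notation}
We equip the matrix algebra $\Mz_n$ with $\langle A,B\rangle=\tr(A^*B)$ and the corresponding norm $\|\cdot\|_2$. We write $A+s$ for $A+s\mathbf 1$. Scalar operators act on matrix-valued functions entrywise. An integral with no measure indicated is taken over $M$ against $\mu$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithmic Sobolev inequalities}\label{sec:lsi}
Throughout, $M$ is connected and $\mu$ is a probability measure with a smooth positive density. The $X_i$ are global vector fields, or a local orthonormal frame of a horizontal bundle, and they satisfy H\"ormander's condition. We assume that the Carnot--Carath\'eodory distance is complete. Put $\nabla_\cH u=(X_1u,\dots,X_du)$, and let $\cL$ be the generator of the closure of the form $\cE(u)=\int|\nabla_\cH u|^2$ on $C_c^\infty(M)$. Then $\dom\cE$ contains the constants, and $P_t$ is a symmetric Markov semigroup with a smooth kernel $p_t(x,y)$. For matrix-valued $u$ we write $\cE(u)=\int\sum_i\|X_iu\|_2^2$.

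The constant $\ls$ is the largest $\lambda$ such that $\Ent(u^2)\le\frac2\lambda\cE(u)$ for all real $u\in\dom\cE$. Since $I(u^2)=4\cE(u)$ for positive scalar $u$, we get \eqref{eq:order}; see \cite[Chapter 5]{BGL}.

We take \eqref{eq:CMLSI} over the class $\cA$ of Hermitian matrix-valued functions $f$ that have entries in $\dom\cE$ and satisfy $c\le f\le c^{-1}$ for some $c>0$. This class is preserved by $P_t$, so \eqref{eq:CMLSI} is equivalent to $\Ent(P_tf)\le e^{-2\lambda t}\Ent(f)$. For the extension to general densities see \cite[Appendix]{BGJ}. As $t\to0$ we have $P_tf\to f$ boundedly and in the form norm, so $I(P_tf)\to I(f)$. It therefore suffices to prove \eqref{eq:CMLSI} for smooth $f\in\cA$.

\subsection{Sub-Laplacians of foliations}\label{sec:fol}
We refer to \cite{BKW} and \cite[Chapter 9]{Besse} for this material. A \emph{totally geodesic Riemannian foliation} is given locally by the fibres of a Riemannian submersion with totally geodesic fibres. Write $TM=\cH\oplus\cV$, where $\cV$ is tangent to the leaves and $\cH=\cV^\perp$ has rank $d$. Let $\mu$ be the normalized volume. Latin indices are horizontal, Greek indices are vertical, and repeated indices are summed.

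Let $\nabla$ be the Bott connection. It is metric and preserves $\cH$ and $\cV$. Its torsion is $-\Omega^\alpha_{ij}Z_\alpha$ on $(X_i,X_j)$, and vanishes when one argument is vertical. The torsion has no trace, so one may integrate by parts with $\nabla$ as with the Levi-Civita connection. On horizontal vectors the curvature of $\nabla$ is that of the local base, and $\Ric$ is the corresponding Ricci tensor. The foliation is of \emph{Yang--Mills type} if $\nabla_j\Omega^\alpha_{ji}=0$. The last condition in \eqref{eq:curv} implies H\"ormander's condition.

We denote covariant derivatives by subscripts, with new indices written on the left. Thus $u_{ji}=(\nabla_{X_j}du)(X_i)$, and $\Phi_{ji}=(\nabla_{X_j}\Phi)(X_i)$ for a one-form $\Phi$. The horizontal and vertical Laplacians are $\cL u=u_{ii}$ and $\cL_\cV u=u_{\alpha\alpha}$. The formula for the torsion gives
\begin{equation}\label{eq:comm}
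u_{ij}-u_{ji}=\Omega^\alpha_{ij}u_\alpha,\qquad u_{i\alpha}=u_{\alpha i}.
\end{equation}
For a foliation of Yang--Mills type we also have
\begin{equation}\label{eq:weitz}
(\cL u)_i=u_{jji}-\Ric_{ij}u_j-2\Omega^\alpha_{ji}u_{j\alpha},\qquad
(\cL_\cV u)_i=u_{\alpha\alpha i}.
\end{equation}
The first identity is the Weitzenb\"ock formula of \cite[Section 3]{BKW}. It is the sum of $u_{jji}=u_{jij}+\Omega^\alpha_{ji}u_{j\alpha}$, which follows from \eqref{eq:comm}, and the Ricci identity $u_{jij}=u_{ijj}+\Ric_{ij}u_j+\Omega^\alpha_{ji}u_{\alpha j}$. For the second identity, choose $X_i$ to be the lift of a vector field on the local base. Then $X_i$ is parallel along the leaves, so $u_{\alpha\alpha i}=\cL_\cV X_iu$. Its flow maps leaves isometrically to leaves, so it commutes with $\cL_\cV$.

\subsection{Positive matrices}
For Hermitian $A$ and $0\le\theta\le1$, let $L_A^\theta$ be the operator $B\mapsto(1-\theta)AB+\theta BA$ on $\Mz_n$. It is self-adjoint, it is linear and increasing in $A$, and it is invertible if $A>0$. We have
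\[
\frac{\ln a-\ln b}{a-b}=\int_0^1\frac{d\theta}{(1-\theta)a+\theta b}=\int_0^\infty\frac{ds}{(a+s)(b+s)} .
\]
Hence the derivative of the logarithm at $A>0$ is $\Lambda_A^{-1}:=\int_0^1(L^\theta_A)^{-1}d\theta$, and for Hermitian $B$,
\begin{equation}\label{eq:gamma}
\gamma_A(B):=\langle B,\Lambda_A^{-1}B\rangle
=\int_0^1\langle B,(L_A^\theta)^{-1}B\rangle\,d\theta
=\int_0^\infty\tr\big[\big((A+s)^{-1}B\big)^2\big]ds .
\end{equation}
These representations are standard; see \cite{LR}. The first shows that $\gamma_A(B)$ is jointly convex, that it is decreasing in $A$, and that $\gamma_{cA}=c^{-1}\gamma_A$.

Put $|B|_A^2=\langle B,\Lambda_AB\rangle$. If $h=\ln f$, then $X_if=\Lambda_fX_ih$, and therefore
\begin{equation}\label{eq:energy}
I(f)=\int\sum_i|X_ih|_f^2=\int\sum_i\gamma_f(X_if)=\int_0^\infty\cW(f+s)\,ds,
\end{equation}
where $\cW(g)=\int\sum_i\tr\big[(g^{-1}X_ig)^2\big]$.

The function $\delta(A,B)=\|\ln(B^{-1/2}AB^{-1/2})\|_2$ is a distance on the positive definite matrices, and it is invariant under $A\mapsto CAC^*$. Every $g\in\cA$ has a \emph{Karcher mean}, that is, a matrix $b>0$ with $\int\ln(b^{-1/2}gb^{-1/2})=0$. For these facts see \cite[Chapter 6]{Bhatia} and \cite{Karcher}. The next lemma is a form of the usual barycentre argument for maps into Hadamard manifolds; compare \cite{IN}.

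\begin{lemma}\label{lem:npc}
Let $g\in\cA$.
\begin{enumerate}
\item[i)] There is a Hermitian matrix-valued $u$ with $\int u=0$ and $\cE(u)\le\cW(g)$ such that $\delta(g(x),g(y))\le\|u(x)\|_2+\|u(y)\|_2$.
\item[ii)] Suppose that $M$ is compact and $g$ is smooth, and put $\tau=g^{-1}\cL g-\sum_i(g^{-1}X_ig)^2$. Then $\int\tr(\tau^2)\ge\lambda_1\cW(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $g$ by $b^{-1/2}gb^{-1/2}$ conjugates $g^{-1}X_ig$ and $\tau$ by a constant matrix and preserves $\delta$. So we may assume that $u=\ln g$ has mean zero. Then $\delta(g,\mathbf 1)=\|u\|_2$, and the triangle inequality gives the bound on $\delta$.

Fix a point and a basis in which $u$ is diagonal, with eigenvalues $u_k$. Put $r=u_k-u_l$. Then $(X_ig)_{kl}=r^{-1}(e^{u_k}-e^{u_l})(X_iu)_{kl}$, so
\begin{align*}
\tr\big[(g^{-1}X_ig)^2\big]&=\sum_{k,l}\frac{4\sinh^2(r/2)}{r^2}\,|(X_iu)_{kl}|^2,\\
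\tr\big[(g^{-1}X_ig)X_iu\big]&=\sum_{k,l}\frac{\sinh r}{r}\,|(X_iu)_{kl}|^2 ,
\end{align*}
with the quotients equal to $1$ at $r=0$. Since $r^2\le4\sinh^2(r/2)\le r\sinh r$, we obtain
\[
\cE(u)\le\cW(g)\le\int\sum_i\tr\big[(g^{-1}X_ig)X_iu\big].
\]
This proves i). In case ii), integration by parts shows that the last integral equals $-\int\tr(\tau u)$. The matrix $g^{1/2}\tau g^{-1/2}$ is Hermitian and $u$ commutes with $g$. By the Cauchy--Schwarz and Poincar\'e inequalities,
\[
\cW(g)^2\le\int\tr(\tau^2)\int\|u\|_2^2\le\frac{\cW(g)}{\lambda_1}\int\tr(\tau^2).\qedhere
\]
\end{proof}

\section{Curvature and Fisher information}\label{sec:fisher}

\subsection{Dissipation along an elliptic flow}
Assume the hypotheses of Theorem \ref{thm:curv}. Let $f\in\cA$ be smooth and let $h=\ln f$. Define matrix-valued one-forms $\Phi^\theta=(L_f^\theta)^{-1}df$, so that $\int_0^1\Phi^\theta d\theta=dh$.

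For a family of matrices $\Psi=(\Psi^\theta)_{0\le\theta\le1}$, put $\|\Psi\|_f^2=\int_0^1\langle\Psi^\theta,L^\theta_f\Psi^\theta\rangle\,d\theta$. This is a Hilbert norm at each point of $M$. The Cauchy--Schwarz inequality, applied to each entry in an eigenbasis of $f$, gives
\begin{equation}\label{eq:proj}
\|\Psi\|_f\ge\Big|\int_0^1\Psi^\theta d\theta\Big|_f .
\end{equation}
Besides $I=I(f)$ we use the quantities
\begin{align*}
I_\cV&=\int\sum_\alpha|h_\alpha|_f^2,&
\cR&=\int\sum_{i,j}\big|\Omega^\alpha_{ij}h_\alpha\big|_f^2,\\
Q_\cH&=\int\sum_{i,j}\|\Phi_{ji}\|_f^2,&
Q_\cV&=\int\sum_{\alpha,i}\|\Phi_{\alpha i}\|_f^2 .
\end{align*}
The inequalities \eqref{eq:curv} remain true when the components $\xi_i$ and $z_\alpha$ lie in a real Hilbert space. We apply them to the Hermitian matrices with the norm $|\cdot|_f$. In particular $\cR\ge\rho_2I_\cV$.

The first lemma is a matrix version of an integration by parts in \cite[Section 3]{BK}.

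\begin{lemma}\label{lem:mixed}
We have
\[
\int\Omega^\alpha_{ji}\tr(h_if_{j\alpha})=\int\Omega^\alpha_{ji}\tr(f_ih_{j\alpha})=-\tfrac12\cR,
\qquad \tfrac12\cR\le\sqrt{\kappa IQ_\cV}.
\]
\end{lemma}

\begin{proof}
Integrate by parts in $j$, using the Yang--Mills condition. The antisymmetry of $\Omega$ and \eqref{eq:comm} then give
\[
\int\Omega^\alpha_{ji}\tr(h_if_{j\alpha})=-\int\Omega^\alpha_{ji}\tr(h_{ji}f_\alpha)
=-\frac12\int\Omega^\alpha_{ji}\Omega^\beta_{ji}\tr(h_\beta f_\alpha)=-\frac12\cR .
\]
The same computation holds with $f$ and $h$ interchanged. Since $f_i=\Lambda_fh_i$,
\[
\frac12\cR=-\int\big\langle\Omega^\alpha_{ji}h_i,\Lambda_fh_{j\alpha}\big\rangle
\le(\kappa I)^{1/2}\Big(\int\sum_{j,\alpha}|h_{j\alpha}|_f^2\Big)^{1/2}.
\]
Finally $h_{j\alpha}=h_{\alpha j}=\int_0^1\Phi^\theta_{\alpha j}\,d\theta$, so the last integral is at most $Q_\cV$ by \eqref{eq:proj}.
\end{proof}

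\begin{prop}\label{prop:diss}
Let $\nu>0$, and suppose that $\partial_tf=(\cL+\nu\cL_\cV)f$. Then
\[
-\frac12\frac{dI}{dt}=Q_\cH+\nu Q_\cV-\cR+\int\Ric_{ij}\langle h_i,\Lambda_fh_j\rangle .
\]
\end{prop}

\begin{proof}
Fix $\theta$ and omit it from the notation. From $f_i=L_f\Phi_i$ we get
\begin{equation}\label{eq:Phi}
f_{ji}=L_{f_j}\Phi_i+L_f\Phi_{ji},
\end{equation}
and, writing $\dot f=\partial_tf$,
\[
\partial_t\langle f_i,L_f^{-1}f_i\rangle=2\re\langle\Phi_i,\dot f_i\rangle-\langle\Phi_i,L_{\dot f}\Phi_i\rangle .
\]
Here $\dot f=f_{jj}+\nu f_{\alpha\alpha}$, and \eqref{eq:weitz} gives
\[
\dot f_i=f_{jji}+\nu f_{\alpha\alpha i}-\Ric_{ij}f_j-2\Omega^\alpha_{ji}f_{j\alpha}.
\]
Integration by parts and \eqref{eq:Phi} show that
\begin{align*}
\int\Big(2\re\langle\Phi_i,f_{jji}\rangle-\langle\Phi_i,L_{f_{jj}}\Phi_i\rangle\Big)
&=-2\re\int\langle\Phi_{ji},f_{ji}-L_{f_j}\Phi_i\rangle\\
&=-2\int\langle\Phi_{ji},L_f\Phi_{ji}\rangle .
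\end{align*}
The same identity holds with $\alpha$ in place of $j$. We now integrate in $\theta$, using \eqref{eq:gamma} and $\int_0^1\Phi_i^\theta d\theta=h_i$. The result is
\[
-\frac12\frac{dI}{dt}=Q_\cH+\nu Q_\cV+\int\Ric_{ij}\tr(h_if_j)+2\int\Omega^\alpha_{ji}\tr(h_if_{j\alpha}).
\]
By Lemma \ref{lem:mixed}, the last term equals $-\cR$.
\end{proof}

The next estimate supplies the dimension term, without which the bound would not be sharp.

\begin{prop}\label{prop:hess}
We have $Q_\cH\ge\dfrac{\lambda_1}{d}\,I+\dfrac14\cR$.
\end{prop}

\begin{proof}
Write $\Phi_{ij}=S_{ij}+T_{ij}$, with $S$ symmetric and $T$ antisymmetric in $(i,j)$. Then $\sum\|\Phi_{ij}\|_f^2=\sum\|S_{ij}\|_f^2+\sum\|T_{ij}\|_f^2$. By \eqref{eq:comm} we have $\int_0^1T^\theta_{ij}d\theta=\frac12\Omega^\alpha_{ij}h_\alpha$. So \eqref{eq:proj} gives $\int\sum\|T_{ij}\|_f^2\ge\cR/4$.

For a horizontal unit vector $\xi$ we write $f_\xi=\xi_if_i$, $\Phi_{\xi\xi}=\xi_i\xi_j\Phi_{ij}$, and so on. Let $\avg$ denote the average over all such $\xi$ at a given point. Since $\|\Phi_{\xi\xi}\|_f^2\le\sum_j\|\xi_iS_{ij}\|_f^2$, we have $\sum\|S_{ij}\|_f^2\ge d\,\avg\|\Phi_{\xi\xi}\|_f^2$. It remains to prove that
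\begin{equation}\label{eq:goal}
\int\avg\|\Phi_{\xi\xi}\|_f^2\ge\frac{\lambda_1}{d^2}\,I .
\end{equation}

Fix a point and $\xi$, and let $\psi(\eps)=\gamma_{f+\eps f_\xi}(f_\xi+\eps f_{\xi\xi})$. We compute $\psi''(0)$ from each of the two representations in \eqref{eq:gamma}.

For the first, put $W(\eps)=L_{f+\eps f_\xi}^{-1}(f_\xi+\eps f_{\xi\xi})$, again omitting $\theta$. Then $W(0)=\Phi_\xi$, and $W'(0)=\Phi_{\xi\xi}$ by \eqref{eq:Phi}. The derivative of $\langle f_\xi+\eps f_{\xi\xi},W\rangle$ is $2\re\langle W,f_{\xi\xi}\rangle-\langle W,L_{f_\xi}W\rangle$. Its second derivative at $0$ is therefore
\[
2\re\langle\Phi_{\xi\xi},f_{\xi\xi}-L_{f_\xi}\Phi_\xi\rangle=2\langle\Phi_{\xi\xi},L_f\Phi_{\xi\xi}\rangle .
\]
Thus $\psi''(0)=2\|\Phi_{\xi\xi}\|_f^2$.

For the second, put $g=f+s$ and $\omega=g^{-1}dg$. Then $\omega_{\xi\xi}=g^{-1}f_{\xi\xi}-\omega_\xi^2$, and
\[
(g+\eps f_\xi)^{-1}(f_\xi+\eps f_{\xi\xi})=\omega_\xi+\eps(1+\eps\omega_\xi)^{-1}\omega_{\xi\xi}.
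\]
Taking the coefficient of $\eps^2$ in the trace of the square, we find
\begin{equation}\label{eq:two}
\|\Phi_{\xi\xi}\|_f^2=\int_0^\infty\Big(\tr(\omega_{\xi\xi}^2)-2\tr(\omega_\xi^2\,\omega_{\xi\xi})\Big)ds .
\end{equation}
Both terms are $O((1+s)^{-2})$, uniformly on $M$, so we may integrate over $M$ and $\xi$ first.

Let $\Theta$ be the symmetric horizontal $3$-tensor with $\Theta(\xi,\xi,\xi)=\tr(\omega_\xi^3)$. Then $3\tr(\omega_\xi^2\omega_{\xi\xi})=(\nabla_\xi\Theta)(\xi,\xi,\xi)$. The average of this over $\xi$ is $\frac{3}{d(d+2)}\nabla_i\Theta_{ijj}$, which is a divergence. Hence the second term in \eqref{eq:two} contributes nothing to \eqref{eq:goal}.

The matrices $g^{1/2}\omega_{\xi\xi}\,g^{-1/2}$ are Hermitian. Also $\avg\omega_{\xi\xi}=\omega_{ii}/d=\tau/d$, with $\tau$ as in Lemma \ref{lem:npc}. Jensen's inequality and that lemma give
\[
\int\avg\tr(\omega_{\xi\xi}^2)\ge\frac1{d^2}\int\tr(\tau^2)\ge\frac{\lambda_1}{d^2}\,\cW(f+s).
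\]
Integrating in $s$ and using \eqref{eq:energy} proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of the bounds \eqref{eq:main}]
Let $\lambda=(\rho_1+\lambda_1/d)/(1+3\kappa/\rho_2)$. We may assume that $\lambda>0$. Choose $\nu=3\rho_2/(4\lambda)$, and let $f_t=e^{t(\cL+\nu\cL_\cV)}f$. By Lemma \ref{lem:mixed},
\[
\nu Q_\cV+\frac{9\kappa}{4\nu}I\ge3\sqrt{\kappa IQ_\cV}\ge\frac32\cR .
\]
Combining this with Propositions \ref{prop:diss} and \ref{prop:hess}, we obtain along the flow
\begin{align*}
-\frac12\frac{dI}{dt}&\ge\Big(\rho_1+\frac{\lambda_1}d-\frac{9\kappa}{4\nu}\Big)I+\frac34\cR\\
&\ge\lambda(I+\nu I_\cV)=-\lambda\frac{d}{dt}\Ent(f_t).
\end{align*}
The generator $\cL+\nu\cL_\cV$ is elliptic and symmetric for $\mu$. So $f_t\to\bar f$ uniformly, and $\Ent(f_t)\to0$. Integrating over $t>0$ gives $2\lambda\Ent(f)\le I(f)$, which is the first bound. The second follows on substituting $\lambda_1\ge\lc$ in the first.
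\end{proof}

\subsection{Applications to Hopf fibrations and $\SU(2)$}

\begin{proof}[Proof of the equality cases in Theorem \ref{thm:curv}]
The fibres are great spheres of dimension $k\in\{1,3,7\}$ in the unit sphere $\mathbb S^{d+k}$. We use O'Neill's formulas \cite[9.29 and 9.36]{Besse}. The mixed Ricci curvature of the sphere vanishes, which is the Yang--Mills condition. The mixed sectional curvatures equal $1$, which gives $\sum_j(\Omega^\alpha_{ij}\xi_iz_\alpha)^2=4|\xi|^2|z|^2$. The sectional curvature of the base in the plane of $X_i$ and $X_j$ is $1+\frac34\sum_\alpha(\Omega_{ij}^\alpha)^2$. Hence \eqref{eq:curv} holds with
\[
\kappa=4k,\qquad\rho_2=4d,\qquad\rho_1=d-1+3k,
\]
and the second bound in \eqref{eq:main} reads $\lc\ge d$.

A linear function is an eigenfunction of $\cL+\cL_\cV$ with eigenvalue $-(d+k)$, and of $\cL_\cV$ with eigenvalue $-k$. So $\lambda_1\le d$. By \eqref{eq:order}, $\lc=\lambda_1=d$.
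\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:su2}]
With the metric in which $X,Y,Z$ are orthonormal, $\SU(2)$ is the unit sphere $\mathbb S^3$, and the orbits of $Z$ are the Hopf fibres. Thus $X^2+Y^2$ has $\lc=2$.

Let $I_X,I_Y,I_Z$ be the contributions of the three vector fields to the Fisher information. An automorphism permutes $X,Y,Z$ cyclically. So each of $I_X+I_Y$, $I_Y+I_Z$ and $I_Z+I_X$ is at least $4\Ent(f)$. If $a_1\le a_2+a_3$, then $(a_1,a_2,a_3)$ is a nonnegative combination of $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$, with total weight $(a_1+a_2+a_3)/2$. Hence $\lc\ge a_1+a_2+a_3$. If $a_1>a_2+a_3$, we may decrease $a_1$ to $a_2+a_3$, since this decreases $I$. In all cases
\[
\lc\ge\min\{a_1+a_2+a_3,\ 2(a_2+a_3)\}.
\]
The entries of $g\in\SU(2)$ and of $gXg^{-1}$ are eigenfunctions of $-\cL$. They show that $\lambda_1\le\min\{a_1+a_2+a_3,\ 4(a_2+a_3)\}$. Together with \eqref{eq:order}, this proves the claims.
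\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quantum}]
We use the transference principle of \cite{GJL}. For $\rho>0$ put $f_\rho(g)=(\pi(g)\otimes\mathbf 1)\rho(\pi(g)\otimes\mathbf 1)^*$. Then $P_tf_\rho=f_{(e^{t\cL_\phi}\otimes\id)\rho}$, the mean of $f_\rho$ is $(E\otimes\id)\rho$, and $\Ent(f_\rho)=D(\rho\|(E\otimes\id)\rho)$. So the inequality follows from Corollary \ref{cor:su2}, and it extends to singular $\rho$ by continuity.

For optimality, let $\pi$ be the sum of the trivial and the defining representation. Let $A\ne0$ be Hermitian, with zero diagonal blocks. Then $\cL_\phi A=-2A$ and $E(A)=0$. For $\rho=(\mathbf 1+\eps A)/3$, the ratio of the two relative entropies tends to $e^{-4t}$ as $\eps\to0$.
\end{proof}

\begin{example}
Let $m\ge2$. On $\SO(m+1)$ consider $\cL=\sum_{i=1}^mX_i^2$, where $X_i=e_{i0}-e_{0i}$ and the $e_{ij}$ are the matrix units. This is the horizontal Laplacian of $\SO(m+1)\to\mathbb S^m$ for the bi-invariant metric in which the $X_i$ have length $1$. That metric is Einstein, so the Yang--Mills condition holds. We have $\rho_1=\kappa=m-1$ and $\rho_2=2$. The matrix entries in the columns $1,\dots,m$ are eigenfunctions of $-\cL$ with eigenvalue $1$. Hence
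\[
\frac12\le\frac{2m}{3m+2}\le\lc\le\lambda_1\le1 .
\]
In contrast, the lower bound from \eqref{eq:GJLL} is $O(1/\ln m)$ here, because $\Tr P_t\ge me^{-t}$.
\end{example}

\section{Trace class and Ornstein--Uhlenbeck semigroups}\label{sec:ou}

\subsection{From the scalar to the complete inequality}
We return to the general setting of Section \ref{sec:lsi}. For $A,B>0$ put
\[
D(A\|B)=\tr(A\ln A-A\ln B-A+B),\qquad\Delta(A,B)=\gamma_{A+B}(A-B).
\]
Both functions are nonnegative and jointly convex, and $\Ent(f)=\int D(f\|\bar f)$. Taylor's formula gives $D(A\|B)=\int_0^1(1-r)\gamma_{(1-r)B+rA}(A-B)\,dr$. With $v=r/(1-r)$ this becomes
\begin{equation}\label{eq:taylor}
D(A\|B)=\int_0^\infty\gamma_{B+vA}(A-B)\,\frac{dv}{(1+v)^2}.
\end{equation}
The idea of comparing entropies through such a formula is taken from \cite{GR}.

\begin{lemma}\label{lem:point}
Let $A,B,F>0$ and $K\ge1$.
\begin{enumerate}
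\item[i)] If $A\le KB$, then $D(A\|B)\le(2+\ln K)\Delta(A,B)$.
\item[ii)] If $F\le KB$, then $D(A\|B)\le8D(A\|F)+4\Delta(F,B)+(\frac12+\ln K)\Delta(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), we have $B+vA\ge\min\{\frac12,v+\frac1{2K}\}(A+B)$. So in \eqref{eq:taylor} the range $v\le\frac12-\frac1{2K}$ contributes at most $\Delta(A,B)\ln K$, and the rest contributes at most $2\Delta(A,B)$.

For ii), we have $B+vA\ge\min\{1,v\}(A+B)$. So the range $v\ge1/K$ contributes at most $(\frac12+\ln K)\Delta(A,B)$. For $v\le1/K$ we use $B+vA\ge K^{-1}(F+KvA)$ and $B\ge(2K)^{-1}(F+B)$ to get
\begin{align*}
\gamma_{B+vA}(A-B)&\le2\gamma_{B+vA}(A-F)+2\gamma_B(F-B)\\
&\le2K\gamma_{F+KvA}(A-F)+4K\Delta(F,B).
\end{align*}
The integral of this over $[0,1/K]$ is $2\int_0^1\gamma_{F+wA}(A-F)\,dw+4\Delta(F,B)$. By \eqref{eq:taylor}, the first term is at most $8D(A\|F)$.
\end{proof}

The next lemma is the continuous-time form of the entropy difference lemma \cite[Lemma 2.1]{GJLL}. We recall its proof.

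\begin{lemma}\label{lem:diff}
Let $f\in\cA$, and let $g$ be measurable with $c\le g\le c^{-1}$ for some $c>0$. Then
\[
\int D(f\|P_tg)\le\frac t2I(f)+\int D(f\|g).
\]
\end{lemma}

\begin{proof}
Operator concavity of the logarithm gives $\ln P_{2r}g\ge P_r\ln P_rg$. By the symmetry of $P_r$ and the joint convexity of $D$,
\begin{align*}
\int D(f\|P_{2r}g)&\le\int D(P_rf\|P_rg)+\Ent(f)-\Ent(P_rf)\\
&\le\int D(f\|g)+\Ent(f)-\Ent(P_rf).
\end{align*}
Since $\int D(P_rf\|f)\ge0$, we have
\[
\Ent(f)-\Ent(P_rf)\le\int\tr\big((f-P_rf)\ln f\big)=rI(f)+o(r).
\]
Apply the estimate $N$ times with $r=t/(2N)$, and let $N\to\infty$.
\end{proof}

The following weighted inequality is the only place where the scalar LSI enters.

\begin{lemma}\label{lem:weight}
Suppose that $\ls>0$. Let $w\ge0$ be a scalar function with $\int e^w<\infty$. Then for all $f\in\cA$,
\[
\int w\,\Delta(f,\bar f)\le\Big(\frac2{\ls}+\frac2{\lambda_1}\ln\int e^w\Big)I(f).
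\]
\end{lemma}

\begin{proof}
If $(B+s)^{-1}(A+s)$ has eigenvalues $e^{r_k}$, then $(A+B+2s)^{-1}(A-B)$ has eigenvalues $\tanh(r_k/2)$. Replacing $s$ by $2s$ in \eqref{eq:gamma}, we get
\[
\Delta(A,B)\le\frac12\int_0^\infty\delta(A+s,B+s)^2ds .
\]
By convexity, $\Delta(f(x),\bar f)\le\int\Delta(f(x),f(y))\,d\mu(y)$. In view of \eqref{eq:energy}, it suffices to prove for $g=f+s$ that
\begin{equation}\label{eq:wP}
\frac12\iint w(x)\,\delta(g(x),g(y))^2d\mu(x)\,d\mu(y)\le\Big(\frac2{\ls}+\frac2{\lambda_1}\ln\int e^w\Big)\cW(g).
\end{equation}

Take $u$ from Lemma \ref{lem:npc} i), and put $\varphi=\|u\|_2$. The left side of \eqref{eq:wP} is at most $\int w\varphi^2+\int w\int\varphi^2$. We have $\int w\le\ln\int e^w$, and the variational formula for entropy gives
\begin{equation}\label{eq:gibbs}
\int w\varphi^2\le\Ent(\varphi^2)+\Big(\ln\int e^w\Big)\int\varphi^2 .
\end{equation}
Now $\Ent(\varphi^2)\le2\cE(u)/\ls$, because $\cE(\varphi)\le\cE(u)$. Also $\int\varphi^2\le\cE(u)/\lambda_1$, because $\int u=0$. Since $\cE(u)\le\cW(g)$, this proves \eqref{eq:wP}.
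\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Necessity of LSI is \eqref{eq:order}, so assume that $\ls>0$. Put $p(x)=p_t(x,x)$. The semigroup property and the Cauchy--Schwarz inequality give $p\ge1$ and $p_t(x,y)\le\sqrt{p(x)p(y)}$. For $f\in\cA$, define
\[
g=p^{-1/2}f+(1-p^{-1/2})\bar f,\qquad F=P_tg .
\]
Then $f\le\sqrt p\,g$, and $F\le(\sqrt p+1)\bar f\le2\sqrt p\,\bar f$. By convexity, both $\Delta(f,g)$ and $\Delta(g,\bar f)$ are at most $\Delta(f,\bar f)$.

Lemma \ref{lem:diff} and Lemma \ref{lem:point} i) give
\[
\int D(f\|F)\le\frac t2I(f)+\int\Big(2+\frac12\ln p\Big)\Delta(f,\bar f).
\]
Convexity and the invariance of $\mu$ give
\[
\int\Delta(F,\bar f)\le\int\Delta(g,\bar f)\le\int\Delta(f,\bar f).
\]
We apply Lemma \ref{lem:point} ii) at each point, with $A=f$, $B=\bar f$ and $K=2\sqrt p$, and integrate:
\begin{align*}
\Ent(f)&\le4tI(f)+\int\Big(\frac{41}2+\ln2+\frac92\ln p\Big)\Delta(f,\bar f)\\
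&\le4tI(f)+\frac92\int(5+\ln p)\,\Delta(f,\bar f).
\end{align*}
Lemma \ref{lem:weight} with $w=5+\ln p$ now yields
\[
\Ent(f)\le\Big(4t+\frac9{\ls}+\frac9{\lambda_1}(5+\ln\Tr P_t)\Big)I(f).\qedhere
\]
\end{proof}

\subsection{Applications to Lie groups}
Let $G$ be a connected Lie group with left Haar measure $dx$. Let $X_1,\dots,X_d$ be left-invariant vector fields satisfying H\"ormander's condition. We write $|x|$ for the Carnot--Carath\'eodory distance from $x$ to the identity, and $B(r)=\{|x|<r\}$.

We use three standard facts. The volume of $B(r)$ is comparable to a fixed power of $r$ for $r\le1$, and it is at most $Ce^{Cr}$ for $r\ge1$ \cite{VSCC}. Moreover, by \cite{Jerison} and left translation, every ball $B$ of small radius $r$ satisfies
\begin{equation}\label{eq:jer}
\int_Bu^2dx\le Cr^2\int_B|\nabla_\cH u|^2dx\qquad\text{whenever }\int_Bu\,dx=0 .
\end{equation}

\begin{prop}\label{prop:group}
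Let $d\mu=e^{-U}dx$ be a probability measure on $G$ with $U$ smooth. Suppose that, for some $C_0$, either $|U|\le C_0(1+|x|^2)$ or $|\nabla_\cH U|\le e^{C_0(1+|x|^2)}$ on $G$. If $\mu$ satisfies LSI, then $\Tr P_t<\infty$ for large $t$, and $\mu$ satisfies CMLSI.
\end{prop}

\begin{proof}
The Herbst argument \cite[Section 5.4]{BGL} gives $\int e^{\eps|x|^2}d\mu<\infty$ for some $\eps>0$. Let $\sigma\ge1$, and let $V_\sigma$ be the spectral subspace of $-\cL$ for $[0,\sigma]$. Take a real $u\in V_\sigma$ with $\int u^2d\mu=1$, so that $\cE(u)\le\sigma$. By \eqref{eq:gibbs} and LSI, $\int|x|^2u^2d\mu\le C_1\sigma$, where $C_1\ge1$ depends only on $\mu$. With $R^2=3C_1\sigma$ we obtain
\begin{equation}\label{eq:out}
\int_{G\setminus B(R)}u^2d\mu\le\frac13 .
\end{equation}

Put $r=e^{-a\sigma}$, where $a$ is a large constant independent of $\sigma$. Cover $B(R)$ by balls $B_j$ of radius $r$ centred at the points of a maximal $r$-separated subset. By the volume estimates, their overlap is bounded by a constant depending only on $G$ and the $X_i$, and their number is at most $e^{C(a)\sigma}$. Under either hypothesis on $U$, for large $a$ the oscillation of $U$ on each $B_j$ is at most $C_2\sigma$, with $C_2$ independent of $a$ and $\sigma$.

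Suppose that $\int_{B_j}u\,dx=0$ for all $j$. Then \eqref{eq:jer} gives
\[
\int_{B(R)}u^2d\mu\le C_3r^2e^{C_2\sigma}\cE(u)\le C_3\sigma e^{(C_2-2a)\sigma}\le\frac13 ,
\]
provided $a$ is large enough. With \eqref{eq:out}, this contradicts $\int u^2d\mu=1$. So the map $u\mapsto(\int_{B_j}u\,dx)_j$ is injective on $V_\sigma$, and $\dim V_\sigma\le e^{C(a)\sigma}$. Hence $\Tr P_t<\infty$ for $t>C(a)$, and Theorem \ref{thm:trace} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heis}]
Let $q_t$ be the heat kernel of $\sum_iX_i^2$ on a nilpotent group. The two-sided Gaussian bounds in \cite[Chapter IV]{VSCC} imply $|\ln q_t|\le C_t(1+|x|^2)$. So Proposition \ref{prop:group} applies to $d\mu=q_t\,dx$.

The estimate $|\nabla_\cH(u*q_t)|\le C\,|\nabla_\cH u|*q_t$ was proved by H.-Q.~Li \cite{Li} on the Heisenberg group and by Eldredge \cite{Eldredge} on all H-type groups. It implies LSI for $q_t\,dx$, as recalled in \cite[Section 4]{GG}. The dilations of the group show that $t\lc$ does not depend on $t$.
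\end{proof}

\section{Final discussion}\label{sec:final}

The natural general statement would be that $\lc\ge c\,\ls$ for every sub-Laplacian, with a universal $c>0$. We have neither proved nor disproved this. Theorem \ref{thm:trace} gives it up to the terms involving $t$ and $\Tr P_t$. Our argument cannot remove these terms, because $\Delta(f,\bar f)\le\tr(f+\bar f)$, whereas $\Ent(f)$ can be of order $\ln n$ for a density $f$. We also know of no sub-Laplacian with $\lc<\ls$.

On $\SU(2)$ two questions about exact constants remain. Corollary \ref{cor:su2} determines $\lc$ only up to a factor of $2$ when $a_1>a_2+a_3$. Also, the representation that shows optimality in Corollary \ref{cor:quantum} is reducible. If $\pi$ is irreducible, then $f_\rho$ descends to $\SO(3)$, where $X^2+Y^2$ has $\lambda_1=4$. The first bound in \eqref{eq:main} then gives $\lc\ge12/5$. We do not know whether $\lc=4$ on $\SO(3)$.

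\end{document}
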